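\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On the Erd\H{o}s matching problem for linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_k(n,s)$ be the maximum number of edges in a linear $k$-uniform hypergraph with $n$ vertices and no $s+1$ pairwise disjoint edges. Stinson asked for tighter bounds in the case $k=3$, and in particular for any nontrivial upper bound when $s\ge (n+3)/6$. We determine $f_3(n,s)$ asymptotically for every $s\le n/3$. As $s$ grows, it is given in turn by $sn/2-s^2/3$, $2s^2$, $2s(n-s)/3$ and $3s^2/2$, with transitions at $s/n=3/14$, $1/4$ and $4/13$.

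For every $k\ge 3$, we determine $f_k(n,s)$ asymptotically when $s\le n/(2k-2)$. We also show that if $n$ is large and $s\le \big(\frac{k}{(k-1)(2k+1)}-\varepsilon\big)n$, then every extremal hypergraph has $s$ vertices meeting all of its edges. The constant is best possible. For $k=3$ this gives the exact value of $f_3(n,s)$ in that range.
\end{abstract}

\section{Introduction}

A {\it $k$-graph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$, called edges. Put $e(H):=|E(H)|$. For $T\subseteq V(H)$, we obtain $H-T$ by deleting $T$ and all edges that meet it. We call $T$ a {\it cover} if $H-T$ has no edges. The {\it matching number} $\nu(H)$ is the largest size of a {\it matching}, that is, of a set of pairwise disjoint edges. For a function $w$ on $V(H)$, write $w(T):=\sum_{x\in T}w(x)$.

A $k$-graph is {\it linear} if every pair of vertices lies in at most one edge. Linear $k$-graphs are also known as packings, and linear $3$-graphs as partial Steiner triple systems. Let $D_k(n)$ be the maximum number of edges in a linear $k$-graph on $n$ vertices. For $1\le s\le n/k$, let $f_k(n,s)$ be the same maximum under the condition $\nu(H)\le s$. Throughout, $k\ge 3$ is fixed, and $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $s$.

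Erd\H{o}s \cite{Erdos} conjectured that, among all $k$-graphs with $n$ vertices and matching number $s$, the number of edges is maximized either by taking all edges that meet a fixed $s$-set or by a complete $k$-graph on $k(s+1)-1$ vertices. For $k=3$ this was proved by {\L}uczak and Mieczkowska \cite{LM} for large $n$, and by Frankl \cite{Frankl} for all $n$.

The corresponding problem for linear $3$-graphs is well understood when $s$ is small. Gy\'arf\'as, Ruszink\'o and S\'ark\"ozy \cite{GRS} showed that $f_3(n,s)$ is attained by a $3$-graph with a cover of size $s$ once $n$ exceeds a constant times $s^2$. Hou, Yu, Gao and Liu \cite{HYGL} solved the problem for $3$-graphs with given matching number and maximum codegree when $n$ is large, and Khare \cite{Khare} studied linear $3$-graphs of bounded degree. At the other end, Im and Lee \cite{IL} proved that minimum degree $n/k+O(1)$ forces an almost perfect matching in a linear $k$-graph.

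Stinson \cite{Stinson} considered the whole range of $s$. He defined $\beta(s,n)$ as the maximum number of edges in a linear $3$-graph with $n$ vertices and matching number exactly $s$, and proved that, for $n\ge 3s+12$,
\[
s\left\lfloor \frac{n-s}{2}\right\rfloor+D_3(s)\le \beta(s,n)\le \frac{s(n+6s-7)}{2}.
\]
These bounds differ by a constant factor when $s$ is linear in $n$, and the upper bound is no better than the trivial bound $n(n-1)/6$ when $s\ge (n+3)/6$. He raised the following problem.

\begin{problem}\label{prob}
Find tighter bounds on $\beta(s,n)$. In particular, find nontrivial upper bounds when $s\ge (n+3)/6$.
\end{problem}

Stinson and Wei \cite{SW} studied the same question for $k\ge 4$. Requiring $\nu(H)=s$ in place of $\nu(H)\le s$ changes the maximum by at most ${k\choose 2}s$. Indeed, we may add $s-\nu(H)$ disjoint edges on vertices missed by a maximum matching, and delete the old edges that share a pair with them. So the asymptotic results below apply to both versions. Define
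\[
\Psi(s):=\frac{sn}{k-1}-\frac{s^2}{k}\qquad\mbox{and}\qquad c_k:=\frac{k}{(k-1)(2k+1)}.
\]
For $s>0$ we have $\Psi(s)\ge 2s^2$ if and only if $s\le c_kn$. We begin with a result for all uniformities.

\begin{theorem}\label{TH-k}
Let $k\ge 3$ and $1\le s\le n/(2k-2)$. Then
\[
f_k(n,s)=(1+o(1))\max\{\Psi(s),\,2s^2\}.
\]
\end{theorem}

For $k=3$ we cover every $s$, which answers Problem~\ref{prob} with asymptotically matching bounds.

\begin{theorem}\label{TH-3}
For $1\le s\le n/3$,
\[
f_3(n,s)=(1+o(1))\cdot
\begin{cases}
sn/2-s^2/3 & \mbox{if } s\le 3n/14,\\
2s^2 & \mbox{if } 3n/14\le s\le n/4,\\
2s(n-s)/3 & \mbox{if } n/4\le s\le 4n/13,\\
3s^2/2 & \mbox{if } 4n/13\le s\le n/3.
\end{cases}
\]
\end{theorem}

The first and last expressions come from the linear versions of the two constructions of Erd\H{o}s. The other two come from $3$-graphs in which every edge has at least two vertices in a fixed $2s$-set. Thus the direct analogue of the conjecture of Erd\H{o}s is false for linear hypergraphs.

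Our last theorem is exact.

\begin{theorem}\label{TH-exact}
Let $k\ge 3$ and $\varepsilon>0$, let $n$ be sufficiently large, and let $1\le s\le (c_k-\varepsilon)n$. If $H$ is a linear $k$-graph on $n$ vertices with $\nu(H)\le s$ and $e(H)=f_k(n,s)$, then $\nu(H)=s$ and $H$ has a cover of size $s$.
\end{theorem}

A linear $k$-graph with a cover of size $s$ has at most $\Psi(s)$ edges (Lemma~\ref{meet}). So Theorem~\ref{TH-k} shows that $c_k$ cannot be replaced by a larger constant. For $k=3$ we get the following formula, in which the new feature is the range of $s$.

\begin{coro}\label{formula}
Let $\varepsilon>0$, let $n$ be sufficiently large, and let $1\le s\le (3/14-\varepsilon)n$. Then
\[
\beta(s,n)=f_3(n,s)=
\begin{cases}
s(n-s)/2+D_3(s) & \mbox{if $n-s$ is even},\\
s(n-s-1)/2+\left\lfloor \frac{s+1}{3}\left\lfloor \frac s2\right\rfloor\right\rfloor & \mbox{if $n-s$ is odd}.
\end{cases}
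\]
\end{coro}

As in \cite{AFHRRS,IL}, we pass from matchings to vertex weights by means of linear programming duality and the nibble. The main step is to convert vertex weights into weights on pairs, which linearity allows us to sum. This is done by two explicit functions (Lemmas~\ref{pair1} and \ref{pair2}), each with a square term of the kind used in flag algebra proofs \cite{Razborov}. The proof of Theorem~\ref{TH-exact} ends by matching the vertices of large degree greedily and bounding the remaining edges through a maximum matching, a technique used by Huang, Loh and Sudakov \cite{HLS} and by Lu and Yu \cite{LY}.

We do not determine the exact value of $f_3(n,s)$ beyond the range of Corollary~\ref{formula}. The following also remains open.

\begin{question}
For $k\ge 4$ and $1/(2k-2)<\alpha<1/k$, what is the asymptotic value of $f_k(n,\lfloor\alpha n\rfloor)$?
\end{question}

\section{Weights on vertices and pairs}

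This section contains the proof of Theorem~\ref{TH-k}. A {\it fractional matching} in $H$ is a function $\phi:E(H)\to [0,1]$ with $\sum_{e\ni x}\phi(e)\le 1$ for every vertex $x$. We use Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}\label{kahn}
For every $k$ and $\theta>0$ there is $\delta>0$ with the following property. If $\phi$ is a fractional matching in a $k$-graph $H$ and $\sum_{e\supseteq\{x,x'\}}\phi(e)\le\delta$ for all distinct vertices $x,x'$, then $\nu(H)\ge (1-\theta)\sum_e\phi(e)$.
\end{lemma}

In a linear $k$-graph the condition on pairs just says that $\phi\le\delta$. This leads to the next lemma.

\begin{lemma}\label{cover}
For every $k$ and $0<\eta<1$ there is $C$ with the following property. If $H$ is a linear $k$-graph on $n$ vertices and $\nu(H)\le s\le n/k$, then there is $w:V(H)\to[0,1]$ such that $w(V(H))=(1+\eta)s$ and all but at most $Cs$ edges $e$ satisfy $w(e)\ge 1$.
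\end{lemma}

\pf Choose $0<\theta<1$ with $(1-\theta)^{-2}\le 1+\eta$, and take $\delta$ from Lemma~\ref{kahn}. Every fractional matching $\phi$ with $\phi\le \delta$ has total weight at most $s/(1-\theta)$. By linear programming duality, there are nonnegative functions $a$ on $V(H)$ and $b$ on $E(H)$ such that
\[
b(e)+\sum_{x\in e}a(x)\ge 1\ \mbox{ for all $e$},\qquad \sum_x a(x)+\delta\sum_e b(e)\le \frac{s}{1-\theta}.
\]
At most $s/(\delta\theta(1-\theta))$ edges have $b(e)>\theta$. Let $w(x):=\min\{1,a(x)/(1-\theta)\}$. Then $w(e)\ge1$ for every other edge, and $w(V(H))\le(1+\eta)s$. Since $(1+\eta)s\le n$, we can increase $w$ to get equality. \qed

\medskip

Call a symmetric function $y:[0,1]^2\to[0,\infty)$ {\it $k$-admissible} if
\[
\sum_{1\le i<j\le k}y(u_i,u_j)\ge 1\qquad\mbox{whenever } u_1+\cdots+u_k\ge 1.
\]
The edges of a linear $k$-graph $H$ share no pairs. Hence, for such $y$ and any $w:V(H)\to[0,1]$,
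\begin{equation}\label{count}
|\{e\in E(H): w(e)\ge 1\}|\le \frac12\sum_{x\in V(H)}\sum_{x'\in V(H)}y(w(x),w(x')).
\end{equation}

\begin{lemma}\label{pair1}
Let $k\ge 3$ and $h(u):=\frac1{k-1}-\left(2+\frac1k\right)u$, and define
\[
g(u):=\begin{cases} u & \mbox{if } u\le \frac13,\\ 1-2u & \mbox{if } \frac13\le u\le \frac23,\\ 0 & \mbox{if } u>\frac23,\end{cases}
\qquad
z(u):=\begin{cases} 0 & \mbox{if } u\le \frac23,\\ (3u-1)/2 & \mbox{if } u>\frac23.\end{cases}
\]
Then $y(u,v):=4uv-g(u)g(v)+z(u)h(v)+z(v)h(u)$ is $k$-admissible.
\end{lemma}

\pf Call $u$ {\it large} if $u>2/3$. For $u\le v\le 2/3$ we have
\[
y(u,v)=\begin{cases}3uv & \mbox{if } v\le 1/3,\\ u(6v-1) & \mbox{if } u\le 1/3\le v,\\ 2u+2v-1 & \mbox{if } u\ge 1/3.\end{cases}
\]
So $y$ is nonnegative and nondecreasing in each variable on $[0,2/3]^2$. If $u$ is large and $v$ is not, then
\begin{equation}\label{LS}
y(u,v)\ge \frac{z(u)}{k-1}+v\left(4u-\frac73z(u)\right)\ge \frac{z(u)}{k-1}+\frac32v.
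\end{equation}
For large $u$ we have $u-z(u)=(1-z(u))/3\ge0$. So if $u$ and $v$ are both large, then
\begin{align}
y(u,v)&=\frac{z(u)+z(v)}{k-1}-\frac{vz(u)+uz(v)}{k}+2v(u-z(u))+2u(v-z(v))\nonumber\\
&\ge \left(\frac1{k-1}-\frac1k\right)(z(u)+z(v))+\frac49\big(2-z(u)-z(v)\big).\label{LL}
\end{align}
In particular, $y\ge 0$ everywhere.

Now let $u_1+\cdots+u_k\ge 1$, let $Y:=\sum_{i<j}y(u_i,u_j)$, and let $m$ be the number of large $u_i$.

Suppose $m=0$. By monotonicity we may assume $\sum_i u_i=1$. Then at most two of the $u_i$ exceed $1/3$. Let $\sigma$ be the sum of the others. The pairs among these others contribute at least $\frac32(\sigma^2-\sigma/3)$ to $Y$. If no $u_i$ exceeds $1/3$, then $\sigma=1$ and $Y\ge 1$. If exactly one does, then $1/3\le\sigma\le 2/3$ and
\[
Y\ge \frac32\left(\sigma^2-\frac{\sigma}{3}\right)+\sigma(5-6\sigma)=\frac92\sigma(1-\sigma)\ge 1.
\]
If two do, then $\sigma\le 1/3$ and $Y\ge (1-2\sigma)+\sigma(4-6\sigma)=1+2\sigma(1-3\sigma)\ge 1$.

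If $m=1$ and $u$ is the large value, then (\ref{LS}) gives $Y\ge z(u)+\frac32(1-u)=1$.

Finally, suppose $m\ge 2$. By (\ref{LS}) and (\ref{LL}),
\[
Y\ge\sum_{i:\,u_i>2/3}\left(\frac{k-m+1}{k}\,z(u_i)+\frac{4(m-1)}{9}\,(1-z(u_i))\right).
\]
If $m\ge 3$, both coefficients are at least $1/m$, and hence so is each term. If $m=2$, each term is at least $\frac23z(u_i)+\frac49(1-z(u_i))\ge\frac59$, because $z(u_i)\ge 1/2$. In both cases $Y\ge1$. \qed

\medskip

For the lower bound we need two constructions. The first is that of \cite{Stinson,SW}, and the second is a standard use of quadratic residues.

\begin{lemma}\label{lower}
Let $n$ be sufficiently large and $1\le s\le n/(2k-2)$.
\begin{itemize}
\item[(i)] $f_k(n,s)\ge \Psi(s)-s-C_0$, where $C_0$ depends only on $k$.
\item[(ii)] If $s\ge c_kn$, then $f_k(n,s)\ge (2-o(1))s^2$.
\end{itemize}
\end{lemma}

\pf (i) Let $m:=\lfloor (n-s)/(k-1)\rfloor$, so $m\ge s$. As $m$ is large, there are $k-2$ mutually orthogonal Latin squares of order $m$ \cite{CES}. Equivalently, there is an $m$-regular linear $k$-partite $k$-graph with classes of size $m$. Delete all but $s$ vertices of one class, and place a linear $k$-graph with $D_k(s)$ edges on these $s$ vertices. The result is linear, has a cover of size $s$, and has $sm+D_k(s)$ edges. Chee, Colbourn, Ling and Wilson \cite{CCLW} proved that $D_k(s)\ge \frac sk\lfloor\frac{s-1}{k-1}\rfloor-C_0$ for some $C_0=C_0(k)$. Therefore
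\[
sm+D_k(s)\ge \frac{s(n-s-k+2)}{k-1}+\frac{s(s-k+1)}{k(k-1)}-C_0\ge\Psi(s)-s-C_0.
\]

(ii) Choose a prime $p\equiv 3\pmod 4$ with $(2-o(1))s\le p\le 2s$. There are $(p-1)/2$ elements $\lambda\in\mathbb F_p$ for which $\lambda(\lambda-1)$ is a nonsquare. Let $\lambda_1,\ldots,\lambda_{k-2}$ be distinct such elements. On the vertex set $\mathbb F_p\times\{0,\ldots,k-2\}$, which has size at most $n$, take the edges
\[
\{(a,0),\ (a+d,0),\ (a+\lambda_1d,1),\ \ldots,\ (a+\lambda_{k-2}d,k-2)\},
\]
where $a\in\mathbb F_p$ and $d$ is a nonzero square.

Any two vertices of an edge determine $(a,d)$. For $(b,0)$ and $(c,0)$, this holds because $-1$ is a nonsquare. For $(b,0)$ and $(c,i)$ with $i\ge1$, the difference $c-b$ is $\lambda_id$ or $(\lambda_i-1)d$, and its quadratic character tells us which. For $(b,i)$ and $(c,j)$ with $1\le i<j$, we have $c-b=(\lambda_j-\lambda_i)d$. So this $k$-graph is linear and has ${p\choose 2}$ edges. Each edge has two vertices in $\mathbb F_p\times\{0\}$, so the matching number is at most $s$. \qed

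\bigskip

\noindent{\bf Proof of Theorem~\ref{TH-k}.} Since $\Psi(s)\ge sn/k$, the lower bound follows from Lemma~\ref{lower}. Let $H$ be a linear $k$-graph on $n$ vertices with $\nu(H)\le s$. Fix $0<\eta<1$, take $w$ and $C$ from Lemma~\ref{cover}, and put $W:=(1+\eta)s$ and $Z:=\sum_xz(w(x))$. Apply (\ref{count}) to the function of Lemma~\ref{pair1}. After dropping the term $-\frac12\left(\sum_xg(w(x))\right)^2$, we get
\begin{equation}\label{main}
e(H)\le Cs+2W^2+Z\left(\frac n{k-1}-\Big(2+\frac1k\Big)W\right).
\end{equation}
The right side is linear in $Z$, and $0\le Z\le W$. Hence
\[
e(H)\le Cs+\max\{2W^2,\Psi(W)\}\le Cs+(1+\eta)^2\max\{2s^2,\Psi(s)\}.
\]
As $Cs=o(\Psi(s))$ and $\eta$ is arbitrary, the theorem follows. \qed

\section{Triple systems}

To prove Theorem~\ref{TH-3} we need a second admissible function. It must be tight both for weights in $\{0,1/2\}$ and for weights in $\{0,1/3\}$.

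\begin{lemma}\label{pair2}
For $u,v\in[0,1]$, define
\[
q(u):=\begin{cases}-2u & \mbox{if } u\le \frac15,\\ 3u-1 & \mbox{if } \frac15\le u\le\frac25,\\ 1-2u & \mbox{if } u\ge \frac25,\end{cases}
\qquad
r(u):=\begin{cases}u/2 & \mbox{if } u\le\frac25,\\[2pt] \dfrac{(1-2u)^2}{13u-4} & \mbox{if } u>\frac25,\end{cases}
\]
and
\[
\ell(u,v):=(1-2u)(1-2v)+q(u)q(v)+r(u)(4-13v)+r(v)(4-13u).
\]
Then $0\le r(u)\le u/2$ for all $u$, and $(1-\ell)/3$ is $3$-admissible.
\end{lemma}

\pf For $u>2/5$, the inequality $r(u)\le u/2$ is equivalent to $5u^2+4u-2\ge0$, which is true. It remains to show that $\ell\le 1$, and that the sum $\Lambda$ of $\ell$ over the three pairs of a triple is at most $0$ whenever the triple has sum at least $1$.

Call a number {\it light} if it is at most $2/5$, and {\it heavy} otherwise. Below, $v,v'$ are light, $u,u'$ are heavy, $t:=1-2u$ and $t':=1-2u'$. Note that $|q(v)|\le 2v$, that $-2/5\le q(v)\le 1/5$, and that $-1\le t<1/5$. Expanding the definition gives
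\begin{align*}
\ell(v,v')&=1-9vv'+q(v)q(v'),\\
\ell(u,v)&=t(1+q(v))-\tfrac52uv+r(u)(4-13v),\\
\ell(u,u')&=2tt'-t^2\,\frac{13u'-4}{13u-4}-t'^2\,\frac{13u-4}{13u'-4}.
\end{align*}
Thus $\ell(v,v')\le 1-5vv'\le1$, and $\ell(u,u')\le 0$ by the AM--GM inequality. If $t\ge0$, then $r(u)\le 1/30$, so $\ell(u,v)\le \frac6{25}+\frac4{30}<1$. If $t\le 0$, then $r(u)\le |t|/9$, so
\begin{equation}\label{neg}
\ell(u,v)\le-\tfrac35|t|+\tfrac49|t|\le 0.
\end{equation}
Hence $\ell\le1$ everywhere.

Now consider a triple with sum at least $1$. If all its entries are heavy, then $\Lambda\le0$ by the above. If all are light, then each is at least $1/5$. In that case $\ell(v,v')=2-3v-3v'$ for each pair, and again $\Lambda\le 0$. For the other cases, note that if $u$ is a heavy entry and $a,b$ are the other two entries, then $a+b\ge 1-u$, and so
\begin{equation}\label{rterm}
r(u)\big((4-13a)+(4-13b)\big)\le r(u)(13u-5)\le t^2.
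\end{equation}

Suppose the triple is $u,u',v$. If $t,t'\le0$, then $\Lambda\le 0$ by (\ref{neg}). Otherwise $\tau:=t+t'$ satisfies $-1\le\tau\le\min\{2v,2/5\}$. Since $4-13u=(13t-5)/2$, the definition of $\ell$ and (\ref{rterm}) give
\[
\Lambda\le P(\tau):=\tau^2+\left(1+\tfrac54v+q(v)\right)\tau-\tfrac52v.
\]
The function $P$ is convex, and
\begin{align*}
P(-1)&=-\tfrac{15}4v-q(v)\le0,\\
P(2v)&=\tfrac12v(5v-1)\le 0\quad\mbox{if } v\le \tfrac15,\\
P(\tfrac25)&=\tfrac4{25}(1-5v)\le0\quad\mbox{if } v\ge \tfrac15.
\end{align*}
So $\Lambda\le0$.

Finally, suppose the triple is $u,v,v'$ with $v\le v'$. By (\ref{rterm}),
\[
\Lambda\le Q(u):=1-9vv'+q(v)q(v')+t\big(2+q(v)+q(v')\big)-\tfrac52u(v+v')+t^2 .
\]
First let $v\ge1/5$. Then $Q(u)=3-4u(1-u)-\frac{17}2u(v+v')$. If $u\le 3/5$, we use $v+v'\ge1-u$ to get $Q(u)\le 3-\frac{25}2u(1-u)\le0$. If $u\ge3/5$, we use $v+v'\ge 2/5$ to get $Q(u)\le (u-\frac35)(4u-5)\le0$.

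Now let $v\le 1/5$. Since $Q$ is a convex polynomial in $u$, it is enough to check the endpoints $u=1$ and $u=1-v-v'$. From $|q(v)|\le 2v$ and $|q(v')|\le 2v'$ we get $Q(1)\le-5vv'-(v+v')/2\le0$. Substitution gives
\[
2Q(1-v-v')=\begin{cases}v(5v-1)+v'(5v'-1) & \mbox{if } v'\le 1/5,\\ v(5v-1)+(5v'-1)(5v'-2) & \mbox{if } 1/5\le v'\le 2/5,\end{cases}
\]
and every term on the right is at most $0$. \qed

\bigskip

\noindent{\bf Proof of Theorem~\ref{TH-3}.} The range $s\le n/4$ is the case $k=3$ of Theorem~\ref{TH-k}. So let $n/4\le s\le n/3$. We must show that
\[
f_3(n,s)=(1+o(1))\max\left\{\tfrac23s(n-s),\ \tfrac32s^2\right\};
\]
the two expressions in the maximum are equal at $s=4n/13$.

Let $H$ be a linear $3$-graph on $n$ vertices with $\nu(H)\le s$. Fix $0<\eta<1$, take $w$ and $C$ from Lemma~\ref{cover}, and put $W:=(1+\eta)s$ and $R:=\sum_xr(w(x))$. Then
\[
\sum_{x}\sum_{x'}\ell(w(x),w(x'))\ge (n-2W)^2+2R(4n-13W).
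\]
By (\ref{count}) and Lemma~\ref{pair2},
\[
e(H)\le Cs+\frac{4W(n-W)+2R(13W-4n)}{6}.
\]
The right side is linear in $R$, and $0\le R\le W/2$. Hence
\[
e(H)\le Cs+\max\left\{\tfrac23W(n-W),\ \tfrac32W^2\right\}.
\]
Since $\eta$ is arbitrary, the upper bound follows.

A largest linear $3$-graph on $3s$ vertices has $(3/2-o(1))s^2$ edges, which gives one lower bound. For the other, choose $m\equiv3\pmod 6$ with $2s-5\le m\le 2s$, and let $S$ be a set of $m$ vertices. By \cite{RW}, there is a Steiner triple system on $S$ whose triples split into $(m-1)/2$ perfect matchings. Delete $j:=\lfloor (n-2s)/2\rfloor-3$ of these matchings; this is possible since $j\le s-3$. The pairs that become uncovered form a $2j$-regular graph. By Vizing's theorem it has a proper edge colouring with $2j+1\le n-m$ colours. Regard the colours as vertices outside $S$, and add to each uncovered pair its colour. We obtain a linear $3$-graph with
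\[
mj+\frac{m(m-1-2j)}6=\left(\frac23+o(1)\right)s(n-s)
\]
edges. Each edge has at least two vertices in $S$, so the matching number is at most $s$. \qed

\section{Proof of Theorem~\ref{TH-exact}}

We first bound the number of edges that meet a given set.

\begin{lemma}\label{meet}
Let $H$ be a linear $k$-graph on $n$ vertices, let $S\subseteq V(H)$, and put $\Delta:=(n-|S|)/(k-1)$. For $x\in S$, let $a_x$ be the number of edges $e$ with $e\cap S=\{x\}$. Then $a_x\le\Delta$, and the number of edges meeting $S$ is at most
\[
\Psi(|S|)-{k\choose 2}^{-1}\sum_{x\in S}(\Delta-a_x).
\]
\end{lemma}

\pf Linearity gives $a_x\le\Delta$. Put $K:={k\choose2}$ and $a:=\sum_{x\in S}a_x$. Let $b$ be the number of edges $e$ with $2\le|e\cap S|\le k-1$, and let $c$ be the number of edges inside $S$. Counting pairs with exactly one vertex in $S$ gives $a+b\le |S|\Delta$. Counting pairs inside $S$ gives $b+Kc\le |S|^2/2$. Hence
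\[
a+b+c\le a+\left(1-\frac1K\right)(|S|\Delta-a)+\frac{|S|^2}{2K}=\Psi(|S|)-\frac{|S|\Delta-a}{K},
\]
as required. \qed

\bigskip

\noindent{\bf Proof of Theorem~\ref{TH-exact}.} Let $V:=V(H)$, and put
\[
L:=\frac n{2k-2},\qquad \rho:=\frac1{10k},\qquad d:=\frac{\rho^{k-1}L}{k}.
\]
Note that $s\le L-\varepsilon n$. Choose $\eta>0$ small in terms of $k$ and $\varepsilon$, and let $n$ be large in terms of $\eta$. The constants in $O(\cdot)$ depend only on $k$ and $\varepsilon$. By Lemma~\ref{lower}(i),
\begin{equation}\label{many}
e(H)\ge\Psi(s)-s-C_0.
\end{equation}

Take $w$ and $C$ from Lemma~\ref{cover}, and define $W$ and $Z$ as in (\ref{main}). Let $\kappa:=(2+1/k)(c_kn-W)$, so that $\kappa\ge\varepsilon n$. Then (\ref{main}) reads $e(H)\le Cs+\Psi(W)-\kappa(W-Z)$. Together with (\ref{many}), this gives $W-Z=O(\eta s)$. Let $S:=\{x\in V:w(x)>2/3\}$. Since
\[
W-Z=w(V\setminus S)+\frac12\sum_{x\in S}(1-w(x)),
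\]
we have $w(V\setminus S)=O(\eta s)$ and $|S|=s+O(\eta s)$. In particular, $|S|\le L$.

Every vertex has degree less than $n$. So at most $Cs+n\,w(V\setminus S)=O(\eta sn)$ edges miss $S$. By (\ref{many}) and Lemma~\ref{meet}, we get $\sum_{x\in S}(\Delta-a_x)=O(\eta sn)$, where $\Delta\ge (n-L)/(k-1)\ge 3L/2$. Hence the set
\[
S_0:=\{x\in S: a_x\ge 4L/3\}
\]
has size $s+O(\eta s)$.

\medskip

\noindent{\bf Claim.} For every $X\subseteq V\setminus S_0$ with $|X|\le d$, there is a matching of size $|S_0|$ in $H-X$.

\medskip

For $x\in S_0$, let $E_x$ be the set of edges $e$ of $H-X$ with $e\cap S=\{x\}$. By linearity, $|E_x|\ge 4L/3-d\ge 5L/4$, and the sets $e\setminus\{x\}$ for $e\in E_x$ are pairwise disjoint. Form $U\subseteq V\setminus S$ by taking each vertex independently with probability $\rho$. An edge of $E_x$ misses $U$ with probability at least $9/10$, and lies in $U\cup\{x\}$ with probability $\rho^{k-1}$. By Chernoff's bound and a union bound, we can fix $U$ so that, for every $x\in S_0$, at least $L$ edges of $E_x$ miss $U$ and at least $\rho^{k-1}L=kd$ edges of $E_x$ lie in $U\cup\{x\}$.

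For each $x\in S_0$, give weight $1/\lceil L\rceil$ to $\lceil L\rceil$ edges of $E_x$ that miss $U$. A vertex outside $S$ lies in at most one edge of each $E_x$, so it receives total weight at most $|S_0|/L\le1$. Thus we have a fractional matching of total weight $|S_0|$, in which every pair has weight at most $1/L$. By Lemma~\ref{kahn} with $\theta=\rho^{k-1}/k$, the weighted edges contain a matching that covers all but at most $d$ vertices of $S_0$.

For each uncovered $x\in S_0$ in turn, add an edge of $E_x$ that lies in $U\cup\{x\}$ and misses the edges chosen so far. Such an edge exists, because fewer than $kd$ vertices of $U$ have been used and each of them lies in at most one edge of $E_x$. This proves the claim.

\medskip

Let $H_0:=H-S_0$ and $s_0:=s-|S_0|$. The claim with $X=\emptyset$ gives $s_0\ge0$. Also $s_0=O(\eta s)$, so $k(s_0+1)<d$. Hence the claim would extend any matching of size $s_0+1$ in $H_0$ to a matching of size $s+1$ in $H$. Therefore $\nu(H_0)\le s_0$.

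Let $T$ be the set of vertices of degree at least $d$ in $H_0$. We show that
\begin{equation}\label{greedy}
|T|+\nu(H_0-T)\le s_0.
\end{equation}
Otherwise there are $T'\subseteq T$ and a matching $M$ in $H_0-T$ with $|T'|+|M|=s_0+1$. For each $x\in T'$ in turn, choose an edge of $H_0$ through $x$ that avoids $T'\setminus\{x\}$, the edges of $M$, and the edges already chosen. Fewer than $d$ vertices must be avoided, and each lies in at most one edge through $x$, so the choice is possible. This yields a matching of size $s_0+1$ in $H_0$, a contradiction.

Put $j:=s_0-|T|$, so that $j\ge0$ and $|S_0\cup T|=s-j$. By (\ref{greedy}), a maximum matching in $H_0-T$ has at most $kj$ vertices. These vertices cover $H_0-T$ and have degree less than $d$ there. So $e(H_0-T)\le kjd$. By Lemma~\ref{meet}, and since $s\le L$ and $kd\le L/12$,
\[
e(H)\le\Psi(s-j)+kjd\le\Psi(s)-j\left(2L-\frac{2s}{k}-kd\right)\le \Psi(s)-j\left(s+\frac L4\right).
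\]
If $j\ge1$, this contradicts (\ref{many}). So $j=0$, and $S_0\cup T$ is a cover of size $s$. Finally, the greedy procedure with $T'=T$ and $M=\emptyset$ gives a matching of size $s_0$ in $H_0$, and the claim extends it to a matching of size $s$ in $H$. \qed

\bigskip

\noindent{\bf Proof of Corollary~\ref{formula}.} Put $J(v):=\lfloor\frac v3\lfloor\frac{v-1}2\rfloor\rfloor$. It is classical (see \cite{CR}) that $D_3(v)=J(v)-1$ if $v\equiv5\pmod6$, and $D_3(v)=J(v)$ otherwise. By Theorem~\ref{TH-exact}, both $\beta(s,n)$ and $f_3(n,s)$ equal the maximum number of edges in a linear $3$-graph $H$ on $n$ vertices with a cover $S$ of size $s$. Let $Y:=V(H)\setminus S$ and $m:=|Y|=n-s$.

Let $c$ be the number of edges inside $S$, and define $a_x$ as in Lemma~\ref{meet}. Let $G$ be the graph on $S$ formed by the sets $e\cap S$ of size two. Then
\[
e(H)=c+\frac12\sum_{x\in S}(2a_x+d_G(x))\qquad\mbox{and}\qquad 2a_x+d_G(x)\le m.
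\]
This gives the upper bound for even $m$. For odd $m$ it gives $e(H)\le s(m-1)/2+c+i/2$, where $i$ is the number of vertices of odd degree in $G$. If $s$ is even, then $c+i/2\le s(s-2)/6+s/2=s(s+1)/6$. If $s$ is odd, then $i\le s-1$. In this case the pairs of $S$ that lie in no edge inside $S$ form a graph with even degrees that contains $G$, so there are at least $i$ of them. Thus $c+i/2\le s(s-1)/6+i/6\le (s^2-1)/6$. In both cases the integer $c+i/2$ is at most $J(s+1)$.

For the lower bound, we first choose the edges with at least two vertices in $S$. We also choose, for each $x\in S$, a set $Y_x\subseteq Y$ of even size, none of whose vertices lies in one of these edges together with $x$.

If $m$ is even, take $D_3(s)$ edges inside $S$, and let $Y_x=Y$. If $m$ is odd and $s\not\equiv4\pmod6$, fix $y_1\in Y$, take $J(s+1)$ edges inside $S\cup\{y_1\}$, and let $Y_x=Y\setminus\{y_1\}$.

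Suppose $m$ is odd and $s\equiv4\pmod 6$. Take $D_3(s)$ edges inside $S$. The uncovered pairs of $S$ form a graph with $s/2+1$ edges and all degrees odd, which is a disjoint union of $K_{1,3}$ and a matching. Extend the three pairs of $K_{1,3}$ by distinct vertices $y_1,y_2,y_3\in Y$, and extend the other pairs by $y_1$. Let $Y_x$ consist of the vertices of $Y$ that are not yet in an edge with $x$. Then one set $Y_x$ has size $m-3$ and the others have size $m-1$. So far we have $D_3(s)+s/2+1=J(s+1)+1$ edges.

In all cases, for each $x\in S$ in turn, choose a perfect matching of $Y_x$ consisting of unused pairs, and add $x$ to each of its pairs. The unused pairs of $Y_x$ form a graph of minimum degree at least $|Y_x|-s\ge |Y_x|/2$, so such a matching exists by Dirac's theorem. The resulting $3$-graph is linear, has $S$ as a cover, and has the stated number of edges. \qed

\end{document}
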